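\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ETFS}{\textbf{ETFS}}
\newcommand{\AETFS}{\textbf{AETFS}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\ci}{c_{\mathrm{i}}}
\newcommand{\cd}{c_{\mathrm{d}}}
\newcommand{\cs}{c_{\mathrm{s}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lg}{\mathcal{L}}

\title{String Sanitization Under Edit Distance: Below Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given a string $W$ of length $n$, an integer $k$, and a set $\mathcal S$ of sensitive substrings of $W$. The \AETFS{} problem is to find a string, closest to $W$ in edit distance, that avoids $\mathcal S$ and has the same sequence of non-sensitive length-$k$ substrings as $W$. \ETFS{} is the special case in which all sensitive substrings have length $k$. The fastest known algorithms take $\Oh(n^2\log^2k)$ time for \ETFS{} and $\Oh(n^2\log^2n)$ time for \AETFS{} [Mieno et al., CPM 2021]. We obtain the following:
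\begin{itemize}
\item A deterministic $\Oh(n^2(\log\log n)^2/\log n)$-time algorithm for both problems, for every $k$. It returns the solution as $\Oh(n)$ fragments. Printing the solution letter by letter brings the total to $\Oh(n^2)$, which is optimal because solutions can have $\Omega(n^2)$ letters.
\item For arbitrary operation costs, an $\Oh(n^2\log k)$-time algorithm for \ETFS{}, and an $\Oh(n^2\log n)$-time algorithm for \AETFS{} when a substitution costs no more than a deletion.
\end{itemize}
We first reduce \AETFS{} to $\Oh(n)$ operations on rows of a dynamic programming table. We then perform each operation in \emph{sublinear} time. The main tool is a min-plus product of a packed vector and a Monge matrix that spends constant time per word of the vector.
\end{abstract}

\section{Introduction}

Consider a transport operator that wishes to publish the sequence of stops visited by a passenger. Planners need the short routes that occur in this sequence. Some routes, however, such as one leading to a specialized clinic, reveal private facts. \emph{String sanitization} edits the sequence so that the private routes disappear and the others survive.

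Bernardini et al.~\cite{TKDD} formalized this task as the \ETFS{} problem (\textbf{E}dit distance, \textbf{T}otal order, \textbf{F}requency, \textbf{S}anitization). The input is a string $W$ of length $n$ over an alphabet $\Sigma$, an integer $k$, and a set of \emph{sensitive} length-$k$ patterns. The output may use a separator $\#\notin\Sigma$. It must avoid the sensitive patterns, list the other length-$k$ patterns of $W$ in their original order, and be as close as possible to $W$. Mieno, Pissis, Stougie, and Sweering~\cite{MPSS} introduced \AETFS{}, in which sensitive patterns have \textbf{A}rbitrary lengths.

\begin{example}
Let $W=\texttt{abccccccccde}$ and $k=3$, and let \texttt{ccc} be sensitive. The patterns to preserve are \texttt{abc}, \texttt{bcc}, \texttt{ccd}, \texttt{cde}. Merging them all gives \texttt{abccde}, at distance $6$ from $W$. The string \texttt{abcc\#cc\#ccde}, at distance $2$, is optimal. If \texttt{abcc} is sensitive too, then the first two patterns may not be merged, and \texttt{abc\#bcc\#ccde}, at distance $3$, is optimal.
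\end{example}

The first algorithm for \ETFS{} took $\Oh(n^2k|\Sigma|)$ time~\cite{TKDD}. Bernardini et al.~\cite{CPM20} reduced this to $\Oh(n^2k)$. They also ruled out $\Oh(n^{2-\delta})$ time, for every $\delta>0$, under the Strong Exponential Time Hypothesis, so only subpolynomial savings over $n^2$ can be expected. Mieno et al.~\cite{MPSS} achieved $\Oh(n^2\log^2k)$ time for \ETFS{}, with arbitrary operation costs, and $\Oh(n^2\log^2n)$ time for \AETFS{}, with unit costs. To our knowledge these are the best bounds to date.

Edit distance itself has long been computable in $o(n^2)$ time by the Four Russians method~\cite{MP,BFC,Grabowski}. That method does not suffice here: the table for \ETFS{} has up to $\Theta(nk)$ rows, and for \AETFS{} the merges that are allowed depend on earlier choices.

\paragraph*{Our Results and Techniques}
A \emph{fragment} of a string is a substring specified by its endpoints. The input gives sensitive patterns as fragments of $W$, and we return the solution in the same form. Our main result is the following.

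\begin{theorem}\label{thm:main}
With unit costs, \AETFS{}, and hence \ETFS{}, can be solved deterministically in $\Oh(n^2(\log\log n)^2/\log n)$ time. The algorithm returns the optimal distance and an optimal string. The string is given as a concatenation of $\Oh(n)$ items, each being $\#$ or a fragment of an explicitly stored string of length at most $2n$.
\end{theorem}

The optimal string has length $\Oh(nk)$. Even if it must be printed letter by letter, the total time is therefore $o(n^2)$ for $k=o(n)$, and $\Oh(n^2)$ always. The latter bound is optimal. Indeed, take $n$ distinct letters, let $k=\lfloor n/2\rfloor$, and make every second length-$k$ pattern sensitive. No two of the remaining patterns can be merged, so every solution has length $\Omega(n^2)$.

Our second result concerns the weighted problems. The weighted version of \AETFS{} was left for future work in~\cite{MPSS}.

\begin{theorem}\label{thm:weighted}
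With arbitrary positive costs for insertion, deletion, and substitution, \ETFS{} can be solved in $\Oh(n^2\log k)$ time. \AETFS{} can be solved in $\Oh(n^2\log n)$ time if a substitution costs at most as much as a deletion, or if no sensitive pattern is shorter than $k$.
\end{theorem}

Two ideas lead to Theorem~\ref{thm:main}. First, the merges allowed at each step form a sliding window. We use this to replace the decision DAG of~\cite{MPSS} by $\Oh(n)$ operations on rows. The expensive operation advances a row by a whole fragment, which amounts to min-plus products with Monge matrices. Second, we compute these products without unpacking the row. We divide each matrix into small tiles, locate a staircase of tiles that contains all the minima, and process each tile of the staircase by one table lookup.

Several ingredients are known. The row-by-row formulation comes from~\cite{CPM20}. The treatment of short sensitive patterns and the idea of precomputing aligned blocks come from~\cite{MPSS}. Monge matrices of blocks, and their composition, go back to Apostolico et al.~\cite{AALM}; see also~\cite{HLLW}. Their sparse representation and fast multiplication are due to Tiskin~\cite{Tiskin}, and we use the generalization in~\cite{GGK}. The closest precursor of our packed product is Gawrychowski's \emph{linear}-time product of a vector and a unit-Monge matrix~\cite{Gaw}. Searching a contracted Monge matrix is a device used in~\cite{GMW}. We also adapt the two-stack method for sliding windows (see~\cite{THS}) and a standard hierarchy for range products (see~\cite{AS}).

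\paragraph*{Paper Organization}
Section~\ref{sec:prelim} fixes the notation and states the results we use. Section~\ref{sec:lookup} develops the structure that advances a row by a fragment. Section~\ref{sec:reduction} reduces \AETFS{} to $\Oh(n)$ row operations. Section~\ref{sec:algorithms} combines the two and proves both theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Strings}
Positions start at $0$. We write $W[i\dd j)=W[i]\cdots W[j-1]$, and use $[i\dd j]$ and $(i\dd j]$ analogously. The empty string is $\varepsilon$. We work in the word RAM with $\Theta(\log n)$-bit words, and a letter fits in a word.

Insertions, deletions, and substitutions have positive costs $\ci$, $\cd$, and $\cs$. Sums of costs are added and compared in constant time. By $d(V,U)$ we denote the minimum cost of an alignment that turns $V$ into $U$. \emph{Unit costs} means $\ci=\cd=\cs=1$.

\paragraph*{The \ETFS{} and \AETFS{} Problems}
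As in~\cite{MPSS}, $\mathcal S$ is a set of intervals of positions of $W$, and the strings they spell are the \emph{sensitive patterns}. The set is \emph{closed} (it lists every occurrence in $W$ of every sensitive pattern) and \emph{minimal} (none of its intervals contains another). Hence $|\mathcal S|\le n$, and no sensitive pattern is a proper substring of another. Let $N_0,\dots,N_{m-1}$ be the length-$k$ substrings of $W$ that contain no sensitive pattern, listed by position and with repetitions.

\begin{problem}[\AETFS]
Given $W$, an integer $1<k<n$, and $\mathcal S$, find a string $X$ over $\Sigma\cup\{\#\}$ that minimizes $d(W,X)$ subject to:
\begin{description}
\item[C1] No sensitive pattern occurs in $X$.
\item[P1] The $\#$-free length-$k$ substrings of $X$, from left to right, are $N_0,\dots,N_{m-1}$.
\end{description}
\end{problem}
A string satisfying C1 and P1 is \emph{feasible}. In \ETFS{}, all sensitive patterns have length $k$.

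\paragraph*{Rows}
A vector $v$ is \emph{smooth} if $-\ci\le v[j]-v[j-1]\le\cd$ for all $j$. The \emph{cone} $\rho_s$ is the smooth vector with $\rho_s[t]=(t-s)\cd$ for $t\ge s$ and $\rho_s[t]=(s-t)\ci$ for $t\le s$. Minima of vectors are pointwise, and they preserve smoothness.

For a non-empty set $\Lg$ of strings, a string $U$, and $j\in[0\dd n]$, define
\[
\row(\Lg)[j]=\min_{X\in\Lg}d(W[0\dd j),X),\qquad
\Phi_U(v)[j]=\min_{0\le i\le j}\bigl(v[i]+d(W[i\dd j),U)\bigr).
\]
Adding a letter at either end of $V$ increases $d(V,U)$ by at most $\cd$, and removing one increases it by at most $\ci$. Thus $\row(\Lg)$ is smooth. We have $\row(\Lg U)=\Phi_U(\row(\Lg))$ and $\Phi_{UU'}=\Phi_{U'}\circ\Phi_U$, and $\Phi_U$ commutes with minima. For smooth $v$, the vector $\Phi_U(v)$ is the bottom row of the usual edit distance table of $U$ and $W$, started with top row $v$ and left column $v[0],v[0]+\ci,v[0]+2\ci,\dots$.

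\paragraph*{Monge Matrices}
The \emph{density} of a matrix $M$ at $(s,t)$ is
\[
M[s,t+1]+M[s+1,t]-M[s,t]-M[s+1,t+1].
\]
The matrix is \emph{Monge} if all densities are non-negative. Equivalently, $M[s,t]+M[s',t']\le M[s,t']+M[s',t]$ whenever $s\le s'$ and $t\le t'$. The \emph{core} is the list of non-zero densities with their positions. The \emph{condensed representation} consists of the core, the first row, and the first column. We write $\otimes$ for the min-plus product, so $(z\otimes M)[t]=\min_s(z[s]+M[s,t])$.

\begin{theorem}[SMAWK~\cite{SMAWK}]\label{thm:smawk}
Given constant-time access to a $p\times q$ Monge matrix, the topmost minimum of every column can be found in $\Oh(p+q)$ total time. The row indices of these minima are non-decreasing.
\end{theorem}

\begin{theorem}[\cite{GGK}]\label{thm:ggk}
Given the condensed representations of a $p\times q$ and a $q\times r$ Monge matrix with $\delta$ core entries in total, the condensed representation of their min-plus product can be computed deterministically in $\Oh(p+q+r+\delta\log(1+\delta))$ time.
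\end{theorem}

We call an integer Monge matrix \emph{tame} if entries adjacent in a row or column differ by at most $1$. The densities in any row or column of a tame matrix telescope to a sum of at most $2$. Its core therefore has linear size.

\paragraph*{Packed Vectors}
This paragraph concerns unit costs. Let $\beta=\lfloor\epsilon\log n/\log\log n\rfloor$ for a sufficiently small constant $\epsilon>0$, and assume that $n$ is large enough to give $\beta\ge2$. We use a constant number of functions that have $\Oh(\beta\log\beta)$-bit inputs and outputs and are computable in time polynomial in $\beta$. All of them can be tabulated in $o(n)$ time. An evaluation then takes constant time and is called a \emph{lookup}.

\emph{Chunk} $I$ is the interval $[I\beta\dd(I+1)\beta]$, so consecutive chunks share an endpoint. A smooth integer vector is \emph{packed} by storing, for each chunk, its first value and one word holding its $\beta$ differences. The last chunk may be shorter; its length is then an extra argument to the lookups.

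An entry of a packed vector can be read in constant time, and a cone can be created in constant time per chunk. The minimum of two packed vectors also takes constant time per chunk. If the two first values differ by more than $2\beta$, we copy the lower chunk, and otherwise we use a lookup.

\section{Lookup Structure for Advancing a Row by a Fragment}\label{sec:lookup}

In this section, $Z$ is any string of length $\Oh(n)$. We prove the following lemma, along with a weighted counterpart.

\begin{lemma}\label{lem:fragment}
With unit costs, $W$ and $Z$ can be preprocessed in $\Oh(n^2\log\beta/\beta)$ time so that, given a fragment $U$ of $Z$ and a packed vector $v$, the packed vector $\Phi_U(v)$ can be computed in $\Oh(n\log\log n/\beta)$ time.
\end{lemma}

\subsection{Blocks and Their Matrices}

A \emph{block} is a part of an edit distance table with cells $(x,y)\in[0\dd p]\times[0\dd q]$, determined by two strings of lengths $p$ and $q$. Cell $(x,y)$ lies on \emph{diagonal} $y-x$. The input boundary (left column and top row) has one cell on each diagonal in $[-p\dd q]$. So does the output boundary (bottom row and right column).

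While filling the block, keep only the latest value $z[t]$ on each diagonal $t$. Computing a cell on diagonal $t$, where $-p<t<q$, is then the update
\begin{equation}\label{eq:update}
z[t]\leftarrow\min\{z[t]+w,\ z[t-1]+\cd,\ z[t+1]+\ci\},
\end{equation}
with $w=0$ for a match and $w=\cs$ otherwise. Let $\Psi$ be the composition of all updates of the block. It maps the input boundary to the output boundary. The \emph{matrix of the block} is the square matrix $D$ whose row $s\in[-p\dd q]$ is $\Psi(\rho_s)$.

\begin{lemma}\label{lem:block}
If $z$ is smooth, then $\Psi(z)$ is smooth and equals $z\otimes D$. The matrix $D$ is Monge, and with unit costs it is tame.
\end{lemma}
\begin{proof}
If $z$ is smooth, then update~\eqref{eq:update} does not decrease $z[t]$, and the new value is at most $z[t-1]+\cd$ and at most $z[t+1]+\ci$. So $z$ stays smooth. Moreover, $z=\min_s(z[s]+\rho_s)$, and $\Psi$ commutes with minima and with adding constants. This gives $\Psi(z)=z\otimes D$.

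A matrix $M$ is Monge exactly when every $\Delta_t(s)=M[s,t]-M[s,t-1]$ is non-increasing in $s$. This holds for the matrix with rows $\rho_s$. Applying~\eqref{eq:update} to all rows replaces $\Delta_t$ and $\Delta_{t+1}$ by
\[
\min\{\Delta_t+w,\ \cd,\ \Delta_t+\Delta_{t+1}+\ci\}
\quad\text{and}\quad
\max\{\Delta_{t+1}-w,\ \Delta_t+\Delta_{t+1}-\cd,\ -\ci\}.
\]
Both are again non-increasing, so $D$ is Monge.

With unit costs, the rows of $D$ are smooth integer vectors. Also, $\rho_s$ and $\rho_{s+1}$ differ by at most $1$ in each entry, and updates preserve this. Hence $D$ is tame.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that two blocks share a full side and that their union has $\mu$ diagonals. From their matrices, the matrix of the union can be computed in $\Oh(\mu^2)$ time. With unit costs and condensed representations, $\Oh(\mu\log\mu)$ time suffices.
\end{lemma}
\begin{proof}
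Extend the map $\Psi$ of each block to all diagonals of the union, leaving the additional coordinates unchanged. The proof of Lemma~\ref{lem:block} applies to the extended map and its matrix $D^+$. The map of the union is the composition of the two extended maps, so its matrix is the min-plus product of the two extended matrices.

Number the diagonals so that the block under consideration occupies $[-p\dd q]$, and let $s'$ be the point of this interval nearest to $s$. Then
\[
D^+[s,t]=\begin{cases}\rho_s[s']+D[s',t]&\text{if }t\in[-p\dd q],\\ \rho_s[t]&\text{otherwise.}\end{cases}
\]
Applying Theorem~\ref{thm:smawk} once per row of the product gives the first bound.

For the second bound, recall that diagonals $-p$ and $q$ are never updated. Hence the core of $D^+$ consists of the core of $D$ and a density of $2$ at each $(t,t)$ with $t<-p$ or $t\ge q$. The displayed formula gives the first row and column. The condensed representation of $D^+$ is thus obtained in $\Oh(\mu)$ time, and Theorem~\ref{thm:ggk} applies with $\delta=\Oh(\mu)$.
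\end{proof}

To compute $\Phi_U(v)$, we may cut the table of $U$ and $W$ into blocks of height $|U|$ and apply their maps from left to right. We call this a \emph{sweep}. It operates in place on one vector $z$ indexed by diagonals. Initially $z[t]=v[t]$ for $t\ge0$ and $z[t]=v[0]-t\ci$ for $-|U|\le t<0$, so $z$ is smooth. At the end, $\Phi_U(v)[j]=z[j-|U|]$.

We may pad $W$ and $Z$ on the right and extend $v$ smoothly, since this does not affect the entries with $j\le n$. A fragment is \emph{aligned} if its starting position is a multiple of its length.

\begin{lemma}\label{lem:wfragment}
For arbitrary costs and $2\le\ell\le n$, after $\Oh(n^2\log\ell)$-time preprocessing, $\Phi_U(v)$ can be computed in $\Oh(n\log\ell)$ time for any smooth $v$ and any fragment $U$ of $Z$ with $|U|\le\ell$.
\end{lemma}
\begin{proof}
Pad both strings to a common length $\Theta(n)$ that is a power of two. For each $2^i\le\ell$, store the matrices of all pairs of aligned length-$2^i$ fragments of $Z$ and $W$. For $i\ge1$, each is obtained from four smaller ones in $\Oh(4^i)$ time by Lemma~\ref{lem:glue}, so each $i$ costs $\Oh(n^2)$ time. Split $U$ into $\Oh(\log\ell)$ aligned fragments whose lengths are powers of two. For each of them, a sweep takes $\Oh(n)$ time by Lemma~\ref{lem:block} and Theorem~\ref{thm:smawk}.
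\end{proof}

\subsection{Multiplying a Packed Vector by a Tame Matrix}

The rest of this section assumes unit costs.

\begin{lemma}\label{lem:product}
Let $M$ be a tame matrix with rows and columns indexed by $[0\dd x\beta]$, where $x\beta=\Oh(n)$. From its condensed representation, we can build in $\Oh(\beta x^{3/2})$ time a structure that, given a packed vector $z$, returns the packed vector $z\otimes M$ in $\Oh(x)$ time.
\end{lemma}
\begin{proof}
View the core as a multiset of points, with the densities as multiplicities. Each row and each column holds at most two points. Let $\kappa(s,t)$ be the number of points in $[0\dd s)\times[0\dd t)$. Summing densities gives
\begin{equation}\label{eq:count}
M[s,t]=M[s,0]+M[0,t]-M[0,0]-\kappa(s,t).
\end{equation}
\emph{Row slab} $I$ consists of the points in rows $[I\beta\dd(I+1)\beta)$, and column slabs are defined likewise. A slab has at most $2\beta$ points. \emph{Tile} $(I,J)$ is the submatrix of $M$ on the rows of chunk $I$ and the columns of chunk $J$. We bucket sort the points by row and by column.

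\emph{Step 1: $\kappa(I\beta,J\beta)$ in constant time.}
Let $u=\lceil\sqrt x\rceil$, and group the row slabs into $\Oh(\sqrt x)$ \emph{bands} of at most $u$ consecutive slabs. Store $\kappa(I\beta,J\beta)$ for all $J$ and all $I$ at band boundaries. Counting and prefix sums give these values in $\Oh(\beta x+x^{3/2})$ time.

Next, order the at most $2\beta u$ points of each band by column. For every $r$ and every slab $I$ of the band, store how many of the first $r$ points lie in rows smaller than $I\beta$. This costs $\Oh(\beta u^2)$ per band and $\Oh(\beta x^{3/2})$ in total.

To answer a query, subtract the values at the two boundaries of the band containing slab $I$. This gives the number $r$ of points of the band in columns smaller than $J\beta$. Then add the count stored for $(r,I)$ to the value at the upper boundary. The case $I=x$ is stored directly.

\emph{Step 2: one tile in constant time.}
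For row slab $I$, store a word that lists its points in order of column, with both coordinates reduced modulo $\beta$. The word also holds the differences of $M[\cdot,0]$ on chunk $I$. Store a symmetric word for each column slab. Each word has $\Oh(\beta\log\beta)$ bits, and all of them are built in $\Oh(\beta x)$ time.

The values of $\kappa$ at the corners of tile $(I,J)$ give three numbers: $r_1$ points of row slab $I$ lie to the left of the tile, $r_2$ of them lie inside it, and $r_3$ points of column slab $J$ lie above it. By~\eqref{eq:count}:
\begin{itemize}
\item the row word and $r_1$ determine the differences down the first column of the tile;
\item the column word and $r_3$ determine the differences along its first row;
\item points $r_1+1,\dots,r_1+r_2$ of the row word determine all its densities.
\end{itemize}
So the two words and $r_1,r_2,r_3$ determine the tile up to the additive constant $M[I\beta,J\beta]$, which we get from~\eqref{eq:count}. One lookup, which also receives the differences of $z$ on chunk $I$, followed by adding $z[I\beta]+M[I\beta,J\beta]$, yields the packed chunk
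\[
y_{I,J}[t]=\min_{s\in\text{chunk }I}\bigl(z[s]+M[s,t]\bigr),\qquad t\in\text{chunk }J.
\]
This chunk is smooth because the rows of $M$ are.

\emph{Step 3: $\Oh(x)$ tiles suffice.}
For $0\le I<x$ and $0\le J\le x$, let
\[
M'[I,J]=\min_{s\in\text{chunk }I}\bigl(z[s]+M[s,J\beta]\bigr).
\]
Step 2 gives constant-time access to $M'$. We claim that $M'$ is Monge. Let $I<I'$ and $J<J'$, and let $s$ attain $M'[I,J']$ and $s'$ attain $M'[I',J]$. Then $s\le s'$, and so
\begin{align*}
M'[I,J]+M'[I',J']&\le z[s]+z[s']+M[s,J\beta]+M[s',J'\beta]\\
&\le z[s]+z[s']+M[s,J'\beta]+M[s',J\beta]=M'[I,J']+M'[I',J].
\end{align*}
Theorem~\ref{thm:smawk} therefore finds, in $\Oh(x)$ time, rows $I_0\le\dots\le I_x$ such that $I_J$ minimizes column $J$ of $M'$.

Fix $t$ in chunk $J$. Let $s^*$ in chunk $I_J$ minimize $z[\cdot]+M[\cdot,J\beta]$ over all rows. For any $s<I_J\beta$ we have
\[
M[s,J\beta]+M[s^*,t]\le M[s,t]+M[s^*,J\beta],\qquad
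z[s^*]+M[s^*,J\beta]\le z[s]+M[s,J\beta].
\]
Adding these gives $z[s^*]+M[s^*,t]\le z[s]+M[s,t]$. Thus rows before chunk $I_J$ are not needed for column $t$. Symmetrically, rows after chunk $I_{J+1}$ are not needed.

Chunk $J$ of $z\otimes M$ is therefore the minimum of $y_{I,J}$ over $I_J\le I\le I_{J+1}$. In total we use $\sum_{J<x}(I_{J+1}-I_J+1)\le2x$ tiles, each in constant time.
\end{proof}

\subsection{Answering Queries for Arbitrary Fragments}

We now prove Lemma~\ref{lem:fragment}. Pad $W$ and $Z$ to a common length $n'=\beta2^\eta=\Theta(n)$, with $\eta\ge1$. Set $x_0=1$ and $x_{i+1}=\gamma_ix_i$, where $\gamma_i$ is the largest power of two not exceeding $\max\{2,x_i^{1/4}\}$. Stop at $x_h=2^\eta$, reducing the last $\gamma_i$ if necessary. After a constant number of steps, $\log x_i$ grows geometrically, so $h=\Oh(\log\log n)$. Put $\ell_i=\beta x_i$.

For $i<h$, a \emph{level-$i$ piece} is a non-empty fragment of $Z$ whose endpoints are multiples of $\ell_i$ and which lies within an aligned fragment of length $\ell_{i+1}$. A fragment is \emph{short} if it lies within an aligned fragment of length $\beta$.

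\paragraph*{Construction}
For each pair of aligned length-$\beta$ fragments of $Z$ and $W$, sort their $2\beta$ letters and replace them by ranks, as in Four Russians algorithms for large alphabets~\cite{BFC}. Store the resulting $\Oh(\beta\log\beta)$-bit \emph{code}. A lookup on the code gives the condensed matrix of this $\beta\times\beta$ block. Over all pairs, this takes $\Oh((n/\beta)^2\beta\log\beta)=\Oh(n^2\log\beta/\beta)$ time.

Then, for $i=0,\dots,h-1$, consider all blocks formed by a level-$i$ piece and an aligned length-$\ell_{i+1}$ fragment of $W$. There are at most $(n'/\ell_{i+1})^2\gamma_i^2=(n'/\ell_i)^2$ of them. Assume inductively that the condensed matrices of all aligned $\ell_i\times\ell_i$ blocks are known. Gluing these side by side, using Lemma~\ref{lem:glue} at most $(n'/\ell_i)^2$ times, handles the pieces of length $\ell_i$. Each block of a longer piece then needs one more gluing. The aligned $\ell_{i+1}\times\ell_{i+1}$ blocks are among the results, so the induction continues.

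We apply Lemma~\ref{lem:product} to the matrix of every block considered. This is possible because both side lengths are multiples of $\beta$.

\paragraph*{Queries}
A fragment $U$ is either short, or we can remove a short prefix and a short suffix so that its endpoints become multiples of $\ell_0$. Suppose that the endpoints of the remainder are multiples of $\ell_i$. If it is neither empty nor a level-$i$ piece, we remove at most one level-$i$ piece from each end so that its endpoints become multiples of $\ell_{i+1}$. The process stops by level $h-1$. Hence $U$ is a concatenation of at most $2h$ pieces and two short fragments. We apply them in order.

For a level-$i$ piece, we sweep over $n'/\ell_{i+1}$ blocks. Each block acts on a range of whole chunks and takes $\Oh(\ell_{i+1}/\beta)$ time by Lemmas~\ref{lem:block} and~\ref{lem:product}.

For a short fragment, we sweep over $n'/\beta$ blocks of width $\beta$. Each needs one lookup, on the stored code, the offsets of the fragment, and the differences along the input boundary. The lookup returns the differences along the bottom row and the right column. These determine the values, since the bottom-left cell is unchanged.

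\paragraph*{Time Complexity}
Each sweep takes $\Oh(n/\beta)$ time, so a query takes $\Oh(n\log\log n/\beta)$ time. Since $\gamma_i\le2x_i^{1/4}$, constructing level $i$ takes time
\[
\Oh\Bigl(\frac{n^2}{\ell_i^2}\,\ell_{i+1}\bigl(\log\ell_{i+1}+\sqrt{x_{i+1}}\bigr)\Bigr)
=\Oh\Bigl(\frac{n^2\log\beta}{\beta}\cdot\frac{\gamma_i^{3/2}}{x_i^{1/2}}\Bigr)
=\Oh\Bigl(\frac{n^2\log\beta}{\beta}\cdot x_i^{-1/8}\Bigr).
\]
As $x_i\ge2^i$, the sum over all levels is $\Oh(n^2\log\beta/\beta)$. This proves Lemma~\ref{lem:fragment}.

\section{Reducing \AETFS{} to a Linear Number of Row Operations}\label{sec:reduction}

Throughout this section we assume the following condition, which holds for unit costs and for every \ETFS{} instance:
\begin{equation}\tag{$\star$}
\cs\le\cd,\quad\text{or no sensitive pattern is shorter than }k.
\end{equation}

Let $Q$ be the string with $Q[b]$ equal to the last letter of $N_b$, for $0\le b<m$, and set $Z=WQ$. For $a\le b$, write $N_{a,b}=N_a\,Q(a\dd b]$. The interval $[a\dd b]$ is \emph{valid} if consecutive patterns among $N_a,\dots,N_b$ overlap by $k-1$ letters and $N_{a,b}$ contains no sensitive pattern. Singletons are valid, and so are subintervals of valid intervals. Thus the valid intervals ending at $b$ are those with $\lambda(b)\le a\le b$, for a non-decreasing function $\lambda$.

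A string over $\Sigma$ is \emph{clean} if it is shorter than $k$ and contains no sensitive pattern. Let $\C$ be the set of clean strings, which includes $\varepsilon$. Split a string $X$ at its $\#$'s. Then $X$ is feasible exactly when every part is clean or equals $N_{a,b}$ for a valid $[a\dd b]$, and these intervals partition $[0\dd m)$ in order. So, with
\[
\K_0=(\C\#)^*,\qquad
\Lg_b=\bigcup_{a=\lambda(b)}^{b}\K_aN_{a,b},\qquad
\K_{b+1}=\Lg_b\,\#\,(\C\#)^*,
\]
the set of feasible strings is $\K_m\C\cup\Lg_{m-1}$. The second term is absent if $m=0$.

We compute the \emph{gadget rows} $G_a=\row(\K_a)$, the rows $P_a=\Phi_{N_a}(G_a)$, and
\begin{equation}\label{eq:window}
A_b=\row(\Lg_b)=\min_{\lambda(b)\le a\le b}\Phi_{Q(a\dd b]}(P_a).
\end{equation}
Section~\ref{sec:short} shows that $G_{b+1}$ is a function of $A_b$. We denote this function by $\Gamma$.

\begin{lemma}\label{lem:reduction}
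Suppose that rows are stored in a format with constant-time access to entries and linear-time conversion from arrays. Suppose also that each of the following takes time at most $\tau$:
\begin{itemize}
\item creating a cone, taking the minimum of two rows, and applying $\Gamma$;
\item applying $\Phi_U$ for a fragment $U$ of $Z$, and doing the same with $W$ and $Z$ reversed.
\end{itemize}
Then \AETFS{} can be solved in $\Oh(n\tau+n\log n)$ time, with output as in Theorem~\ref{thm:main}. For \ETFS{}, only fragments of length at most $k$ are needed.
\end{lemma}

The rest of the section proves this lemma.

\subsection{Long Sensitive Patterns}

\paragraph*{Computing $\lambda$}
Preprocess $Z$ in $\Oh(n\log n)$ time for constant-time longest common suffix queries~\cite{Gusfield}. One query tests whether two consecutive patterns overlap by $k-1$ letters. For each $b$, let $a_b$ be the smallest index such that all consecutive patterns among $N_{a_b},\dots,N_b$ overlap in this way.

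Sort the sensitive patterns by the lexicographic order of their reversals. None of them is a proper suffix of another. Hence, if one is a suffix of $N_{a_b,b}$, it is the largest one that does not exceed $N_{a_b,b}$ in this order. We find it by binary search. A comparison takes constant time because $N_{a_b,b}$ consists of two fragments of $Z$.

If such a suffix exists and has length $\ell$, then $\ell>k$ and the suffix equals $N_{b-\ell+k,b}$. Therefore
\[
\lambda(b)=\max\{\lambda(b-1),\ a_b,\ b-\ell+k+1\},
\]
where $\lambda(-1)=0$ and the last term is omitted if there is no such suffix. The total time is $\Oh(n\log n)$.

\paragraph*{Evaluating the Window}
We maintain a \emph{pivot} $\pi$, initially $-1$, and the rows
\[
H_a=\min_{a\le a'\le\pi}\Phi_{Q(a'\dd\pi]}(P_{a'})\quad(\lambda(\pi)\le a\le\pi),
\qquad
R_b=\min_{\pi<a\le b}\Phi_{Q(a\dd b]}(P_a)\quad(b>\pi).
\]
For $b=0,\dots,m-1$, we compute $P_b$ from $G_b$, apply one of the following rules, and set $G_{b+1}=\Gamma(A_b)$.
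\begin{description}
\item[Rule 1 ($\lambda(b)>\pi$).] Set $\pi=b$ and $H_b=P_b$. For $a=b-1$ down to $\lambda(b)$, set
\[H_a=\min\{H_{a+1},\ \Phi_{Q(a\dd b]}(P_a)\}.\]
Then set $A_b=H_{\lambda(b)}$.
\item[Rule 2 ($\lambda(b)\le\pi$).] Set $R_b=P_b$ if $b=\pi+1$, and $R_b=\min\{P_b,\Phi_{Q[b]}(R_{b-1})\}$ otherwise. Then set
\[A_b=\min\{R_b,\ \Phi_{Q(\pi\dd b]}(H_{\lambda(b)})\}.\]
\end{description}

\paragraph*{Correctness}
Rule 1 evaluates~\eqref{eq:window} directly. In Rule 2, the row $H_{\lambda(b)}$ is available because $\lambda(\pi)\le\lambda(b)\le\pi$. Since $\Phi$ commutes with minima, the two terms defining $A_b$ cover the indices $a>\pi$ and $a\le\pi$ of~\eqref{eq:window}, respectively.

\paragraph*{The Number of Operations}
The intervals $[\lambda(b)\dd b]$ treated by Rule 1 are disjoint, because each starts after the previous pivot. Hence there are $\Oh(m)$ row operations in total.

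For \ETFS{}, merging never creates a sensitive pattern, and we replace the two rules by a simpler one. If $\lambda(b)=b$, then $A_b=P_b$. Otherwise $\lambda(b)=\lambda(b-1)$, and $A_b=\min\{P_b,\Phi_{Q[b]}(A_{b-1})\}$. This uses only fragments of lengths $1$ and $k$.

\subsection{Short Sensitive Patterns}\label{sec:short}

Let $f(j)$ be the smallest $i\le j$ such that $W[i\dd j)$ is clean. This function is non-decreasing, and $f(0)=0$. For $j\ge1$, the value $f(j)$ is the maximum of $f(j-1)$, $j-k+1$, and $i+1$ if $[i\dd j-1]\in\mathcal S$. So $f$ can be computed in $\Oh(n)$ time. For unit costs, the next lemma corresponds to the normal form for gadgets in~\cite{MPSS}.

\begin{lemma}\label{lem:tail}
For every $a$ and $j$, we have $\row(\K_a\C)[j]=\min_{f(j)\le i\le j}G_a[i]$.
\end{lemma}
\begin{proof}
Appending the clean string $W[i\dd j)$ to a string of $\K_a$ proves ``$\le$''. Conversely, take an optimal alignment of $W[0\dd j)$ with a string $XY$, where $X\in\K_a$ and $Y\in\C$. Let $\omega$ be its cost.

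Suppose first that no sensitive pattern is shorter than $k$, so that $f(j)=\max\{0,j-k+1\}$. Let $X$ be aligned with $W[0\dd p)$, and put $i=\max\{p,f(j)\}$. As $|Y|<k$, at least $i-p$ letters of $W[p\dd j)$ are deleted. Thus $\omega\ge G_a[p]+(i-p)\cd\ge G_a[i]$.

Suppose now that $\cs\le\cd$. Remove the maximal run of matches at the end of the alignment, and let $W[i\dd j)$ be the part of $W$ in this run. The string $X$ is empty or ends with $\#$, so the run lies within $Y$. Hence $W[i\dd j)$ is clean and $i\ge f(j)$. What remains aligns $W[0\dd i)$ with $XY'$ at cost $\omega$, for some prefix $Y'$ of $Y$.

If $Y'$ is empty, then $G_a[i]\le\omega$. Otherwise, the last remaining operation is an edit. If it is an insertion or a substitution, replace the last letter of $Y'$ by $\#$. If it is a deletion, substitute a new $\#$ for the deleted letter instead. In both cases we obtain a string of $\K_a\C\#\subseteq\K_a$ at cost at most $\omega$. So again $G_a[i]\le\omega$.
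\end{proof}

Write $v=A_b$ and $g=G_{b+1}$. We have $\K_{b+1}=(\Lg_b\cup\K_{b+1}\C)\#$. Apply the usual edit distance recurrence to the final $\#$, and use Lemma~\ref{lem:tail}. The term $g[j]+\ci$ that arises exceeds $g[j]$ and can be dropped. We obtain $g[0]=v[0]+\ci$ and, for $j\ge1$,
\begin{equation}\label{eq:gadget}
g[j]=\min\begin{cases}
v[j]+\ci,\quad v[j-1]+\cs,&\text{(first $\#$ of a gadget)}\\
g[j-1]+\cd,&\text{(delete)}\\
g[i]+\ci\quad\text{for }f(j)\le i<j,&\text{(append $W[i\dd j)\#$)}\\
g[i]+\cs\quad\text{for }f(j-1)\le i<j.&\text{(append $W[i\dd j-1)\#$)}
\end{cases}
\end{equation}
This defines $\Gamma$. Since $\K_0=\{\varepsilon\}\cup\K_0\C\#$, the row $G_0$ satisfies the same recurrence with $g[0]=0$ and without the terms involving $v$. Both ranges of $i$ move monotonically with $j$. Standard sliding-window minima therefore evaluate~\eqref{eq:gadget} on arrays in $\Oh(n)$ time, and we compute $G_0$ in this way.

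By Lemma~\ref{lem:tail}, the optimal distance is the minimum of $A_{m-1}[n]$ (if $m>0$) and the entries $G_m[i]$ with $f(n)\le i\le n$.

\subsection{Tracing Back}

We keep all computed rows and build the solution from right to left, starting at an entry that attains the optimal distance. If this entry is $G_m[i]$, we first emit $W[i\dd n)$. Suppose that we are at entry $j$ of some row. There are three cases.
\begin{itemize}
\item The row is a minimum of two rows. We move to entry $j$ of one that attains it.
\item The row is $\Phi_U(v)$. On the reversed strings, we apply the reversal of $U$ to the cone $\rho_{n-j}$. For $i\le j$, entry $n-i$ of the result is
\[
\min_{i\le j'\le n}\bigl(\rho_{n-j}[n-j']+d(W[i\dd j'),U)\bigr)=d(W[i\dd j),U),
\]
where the equality holds because extending or shortening $W[i\dd j')$ to $W[i\dd j)$ increases the distance by at most $\rho_{n-j}[n-j']$. We scan $i=j,j-1,\dots$ until $v[i]+d(W[i\dd j),U)=\Phi_U(v)[j]$. We then emit $U$ and move to $v[i]$.
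\item The row is a gadget row. We test the first two lines of~\eqref{eq:gadget}. If neither attains $g[j]$, we scan $i=j-1,j-2,\dots$ until one of the last two lines does. We emit the corresponding string and move to the corresponding entry. From $G_{b+1}[0]$ we emit $\#$ and move to $A_b[0]$. At $G_0[0]$ we stop.
\end{itemize}
These steps follow the definitions of $\K_a$ and $\Lg_b$, so they spell a feasible string together with an alignment of optimal cost.

The trace never returns to a row it has left, and $j$ never increases. Each scan takes time proportional to one plus the decrease in $j$, and each step within a gadget row decreases $j$. Hence tracing back takes $\Oh(m\tau+n)$ time and emits $\Oh(n)$ items. The resulting string has $\Oh(mk+n)$ letters. This completes the proof of Lemma~\ref{lem:reduction}.

\section{Faster Algorithms Using Row Operations}\label{sec:algorithms}

For unit costs, the only operation that we cannot yet perform on packed rows is $\Gamma$. We treat it first and then derive the two theorems.

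\subsection{Computing Gadget Rows in Packed Form}

With unit costs, recurrence~\eqref{eq:gadget} simplifies to
\begin{equation}\label{eq:unit}
g[j]=1+\min\Bigl\{v[j],\ v[j-1],\ \min_{f(j-1)\le i<j}g[i]\Bigr\}.
\end{equation}
Mieno et al.~\cite{MPSS} spend constant time per entry by tracking the rightmost minimum of the window. We use a similar summary to spend constant time per chunk.

\begin{lemma}\label{lem:gadget}
With unit costs, after $\Oh(n)$-time preprocessing, $\Gamma$ can be applied to a packed row in $\Oh(n/\beta)$ time.
\end{lemma}
\begin{proof}
Precompute $e(i)=\max\{j:f(j)\le i\}$ for every $i$. For each chunk $[j_0\dd j_1]$, also precompute a word holding the values $\max\{f(j)-j_0,0\}\in[0\dd\beta]$ for all $j$ in the chunk.

Let $r(j)$ be the largest $i\in[f(j)\dd j)$ with $g[i]<g[j]$, or $-\infty$ if there is none, and set $e(-\infty)=-\infty$. We process the chunks from left to right. On reaching $[j_0\dd j_1]$, we know $g[j_0]$ and $r(j_0)$. By~\eqref{eq:unit} and the monotonicity of $f$,
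\begin{equation}\label{eq:two}
g[i]\ge g[j_0]-1\qquad\text{for all }i\in[f(j_0)\dd j_0].
\end{equation}
Consequently, for $j\in(j_0\dd j_1]$ with $f(j-1)\le j_0$, the minimum of $g$ over $[f(j-1)\dd j_0]$ is $g[j_0]-1$ if $j-1\le e(r(j_0))$, and $g[j_0]$ otherwise. If $f(j-1)>j_0$, the window lies inside the chunk. The differences of $g$ on the chunk are thus determined by:
\begin{itemize}
\item the precomputed word and the differences of $v$ on the chunk;
\item the value $e(r(j_0))-j_0$, clipped to $[-1\dd\beta]$;
\item the value $v[j_0]-g[j_0]$, which is at least $-1$, capped at $2\beta$.
\end{itemize}
The cap is harmless. If $v[j_0]-g[j_0]\ge2\beta$, then every value of $v$ on the chunk is at least every value of $g$ on it, and $v$ does not affect~\eqref{eq:unit}. So one lookup gives the chunk of $g$. It also gives the last $i\in[j_0\dd j_1)$ with $g[i]<g[j_1]$, if one exists.

It remains to find $r(j_1)$. If such an $i$ exists, it is the only candidate. If not, then $g[j_0]\ge g[j_1]$. In case of equality, $r(j_0)$ is the only candidate. In case of strict inequality, \eqref{eq:two} shows that there is no candidate. We set $r(j_1)$ to the candidate if it exists and is at least $f(j_1)$, and to $-\infty$ otherwise.
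\end{proof}

\subsection{\ETFS{} and \AETFS{} in $\Oh(n^2(\log\log n)^2/\log n)$ Time}

Build the structure of Lemma~\ref{lem:fragment} for $W$ and $Z=WQ$, and again for their reversals. Store all rows in packed form. Cones and minima take $\Oh(n/\beta)$ time, and so does $\Gamma$ by Lemma~\ref{lem:gadget}. Hence Lemma~\ref{lem:reduction} applies with $\tau=\Oh(n\log\log n/\beta)$.

\paragraph*{Time Complexity}
Including preprocessing, the running time is
\[
\Oh\Bigl(\frac{n^2\log\beta}{\beta}+\frac{n^2\log\log n}{\beta}+n\log n\Bigr)
=\Oh\Bigl(\frac{n^2(\log\log n)^2}{\log n}\Bigr).
\]
All steps are deterministic. This proves Theorem~\ref{thm:main}.

\subsection{Arbitrary Weights}

The hypotheses of Theorem~\ref{thm:weighted} imply $(\star)$. We store rows as arrays, so cones, minima, and $\Gamma$ take $\Oh(n)$ time. We use Lemma~\ref{lem:wfragment}, for the original and the reversed strings, with $\ell=k$ for \ETFS{} and $\ell=n$ for \AETFS{}.

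\paragraph*{Time Complexity}
Preprocessing takes $\Oh(n^2\log\ell)$ time, and Lemma~\ref{lem:reduction} applies with $\tau=\Oh(n\log\ell)$. Printing the solution takes $\Oh(nk)$ time. The total is $\Oh(n^2\log\ell)$, which proves Theorem~\ref{thm:weighted}.

\medskip
Two questions remain open. Our unit-cost bound is still about a logarithmic factor above the $\Oh(n^2\log\log n/\log^2n)$ bound for plain edit distance~\cite{Grabowski}. Also, our method does not cover weighted \AETFS{} when $\cs>\cd$ and some sensitive pattern is shorter than $k$.

\begin{thebibliography}{99}
\bibitem{SMAWK} A.~Aggarwal, M.~M.~Klawe, S.~Moran, P.~Shor, and R.~Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica} 2, 1987.
\bibitem{AS} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University, 1987.
\bibitem{AALM} A.~Apostolico, M.~J.~Atallah, L.~L.~Larmore, and S.~McFaddin. Efficient parallel algorithms for string editing and related problems. \emph{SIAM J. Comput.} 19(5), 1990.
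\bibitem{TKDD} G.~Bernardini, H.~Chen, A.~Conte, R.~Grossi, G.~Loukides, N.~Pisanti, S.~P.~Pissis, G.~Rosone, and M.~Sweering. Combinatorial algorithms for string sanitization. \emph{ACM TKDD} 15(1), 2021. arXiv:1906.11030.
\bibitem{CPM20} G.~Bernardini, H.~Chen, G.~Loukides, N.~Pisanti, S.~P.~Pissis, L.~Stougie, and M.~Sweering. String sanitization under edit distance. In \emph{CPM}, 2020.
\bibitem{BFC} P.~Bille and M.~Farach-Colton. Fast and compact regular expression matching. \emph{Theor. Comput. Sci.} 409(3), 2008.
\bibitem{Gaw} P.~Gawrychowski. Faster algorithm for computing the edit distance between SLP-compressed strings. In \emph{SPIRE}, 2012.
\bibitem{GGK} P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka. Core-sparse Monge matrix multiplication: Improved algorithm and applications. arXiv:2408.04613.
\bibitem{GMW} P.~Gawrychowski, S.~Mozes, and O.~Weimann. Improved submatrix maximum queries in Monge matrices. In \emph{ICALP}, 2014. arXiv:1307.2313.
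\bibitem{Grabowski} S.~Grabowski. New tabulation and sparse dynamic programming based techniques for sequence similarity problems. \emph{Discrete Appl. Math.} 212, 2016.
\bibitem{Gusfield} D.~Gusfield. \emph{Algorithms on Strings, Trees, and Sequences}. Cambridge University Press, 1997.
\bibitem{HLLW} D.~Hermelin, G.~M.~Landau, S.~Landau, and O.~Weimann. Unified compression-based acceleration of edit-distance computation. \emph{Algorithmica} 65(2), 2013.
\bibitem{MP} W.~J.~Masek and M.~S.~Paterson. A faster algorithm computing string edit distances. \emph{J. Comput. Syst. Sci.} 20(1), 1980.
\bibitem{MPSS} T.~Mieno, S.~P.~Pissis, L.~Stougie, and M.~Sweering. String sanitization under edit distance: Improved and generalized. In \emph{CPM}, 2021. arXiv:2007.08179.
\bibitem{THS} K.~Tangwongsan, M.~Hirzel, and S.~Schneider. Low-latency sliding-window aggregation in worst-case constant time. In \emph{DEBS}, 2017.
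\bibitem{Tiskin} A.~Tiskin. Fast distance multiplication of unit-Monge matrices. \emph{Algorithmica} 71(4), 2015.
\end{thebibliography}

\end{document}
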